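# The global div-curl lemma from one convolution formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Pauly's global div-curl lemma for mixed boundary conditions on weak Lipschitz domains. We fold the boundary along the interface, convolve with the Coulomb field restricted to a quarter-space, and integrate by parts once. Weck's selection theorem, on which the original proof rests, becomes a one-line corollary. We also prove the Hilbert space version, the $A_0^*$-$A_1$-lemma, with a single orthogonal projection.

## 1. The theorems

Let $\Omega\subset\mathbb R^3$ be a bounded domain with boundary $\Gamma$. Let $\Gamma_\tau\subset\Gamma$ be relatively open, and put $\Gamma_\nu=\Gamma\setminus\overline{\Gamma_\tau}$. Either part may be empty.

We assume that $(\Omega,\Gamma_\tau)$ is a *weak Lipschitz pair* [1, Definitions 2.3 and 2.5]. This means that $\Gamma$ is covered by finitely many open sets $U$, each with a bi-Lipschitz map $\phi$ onto $B=(-1,1)^3$, such that $\phi(U\cap\Omega)=B\cap\{x_3<0\}$ and $\phi(U\cap\Gamma_\tau)$ is one of
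$$
\emptyset,\qquad B\cap\{x_3=0\},\qquad B\cap\{x_3=0,\ x_1<0\}. \tag{1}
$$

The boundary conditions are defined as in [9]:

- $X$ is the closure in $H(\operatorname{curl},\Omega)$ of the fields in $C_c^\infty(\mathbb R^3)^3$ whose support misses $\overline{\Gamma_\tau}$.
- $Y$ is the closure in $H(\operatorname{div},\Omega)$ of those whose support misses $\overline{\Gamma_\nu}$.

Fields are real-valued. The complex case follows by taking real and imaginary parts.

The main result of Pauly [9] is a global form of the lemma of Murat [8] and Tartar [13]. It has a concrete and an abstract version.

**Theorem A** (global div-curl lemma, [9, Theorem 3.1]). *If $E_n\rightharpoonup E$ in $X$ and $H_n\rightharpoonup H$ in $Y$, then*
$$\int_\Omega E_n\cdot H_n\to\int_\Omega E\cdot H .$$

For the abstract version, let $A_0:D(A_0)\subset\mathcal H_0\to\mathcal H_1$ and $A_1:D(A_1)\subset\mathcal H_1\to\mathcal H_2$ be closed, densely defined operators between Hilbert spaces, with $R(A_0)\subset N(A_1)$. Here $R$ and $N$ denote range and kernel. Domains carry their graph norms.

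**Theorem B** ($A_0^*$-$A_1$-lemma, [9, Theorem 4.7], [14, Theorem 2.5]). *Suppose that $W=D(A_1)\cap D(A_0^*)$ embeds compactly into $\mathcal H_1$. If $x_n\rightharpoonup x$ in $D(A_1)$ and $y_n\rightharpoonup y$ in $D(A_0^*)$, then $\langle x_n,y_n\rangle\to\langle x,y\rangle$.*

In [9] both theorems are phrased for subsequences of bounded sequences. That form follows because bounded sequences in a Hilbert space have weakly convergent subsequences.

## 2. Previous proofs and what is new

**Theorem A.** Taking $E_n=H_n$ shows that Theorem A contains *Weck's selection theorem*: $X\cap Y$ embeds compactly into $L^2$. For unmixed boundary conditions this goes back to Weck [16], Weber [15] and Picard [12]. For mixed conditions it was proved by Jochmann [6] on strong Lipschitz domains, and by Bauer, Pauly and Schomburg [1] for weak Lipschitz pairs. See also [4, 11].

Pauly's proof of Theorem A, in [9] and again in [10], quotes the selection theorem from [1]. It also uses Rellich's theorem, a Poincaré inequality, a Helmholtz decomposition, and the equality of weakly and strongly defined boundary conditions. The difficulty therefore lies in [1]. That proof has six steps and constructs $H^1$ potentials with partial boundary conditions, using extension operators, an auxiliary elliptic problem and the Fourier transform.

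The most recent simplification I know is by Lim, Sprekeler and Waurick [7], who give a self-contained proof of the selection theorem for unmixed conditions. They combine Gaffney's estimate on a cube, Rellich's theorem, an abstract theorem on changing coefficients, and transformation rules for both curl and div.

**Theorem B.** The proofs in [9, 14] first establish Poincaré inequalities and closed ranges, and transfer compactness between reduced operators and their adjoints. A related argument in [7, Section 2] applies the compact embedding directly to projected sequences. It uses a three-term orthogonal decomposition and the finite dimension of $N(A_1)\cap N(A_0^*)$.

**What is new.** The main contribution is a direct proof of Theorem A in full generality (Section 3). It uses none of the tools just listed, not even Rellich's theorem. Only the field $E_n$ is transformed, and interior, boundary and interface points are treated by one formula. The prerequisites are partitions of unity, elementary properties of convolution and compact operators, and basic calculus of Lipschitz maps.

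The proof of Theorem B (Section 4) shortens the projection arguments of [7, 14]. One projection suffices, and neither closed ranges nor cohomology enter.

**Borrowed ideas.** Transport by bi-Lipschitz charts is Picard's method [12]. Kernels supported in a cone go back to Sobolev's integral representation, and [5] discusses conic fundamental solutions of the divergence. Costabel, McIntosh and Taggart [3] use such kernels to construct potentials above a Lipschitz graph, with full or with no boundary conditions. It is also known that mixed problems behave better when the two boundary parts meet at an angle less than $\pi$ [2].

The observation made here is that a change of chart always creates such an angle, and that one cone kernel then respects both boundary conditions at once.

## 3. Proof of Theorem A

Define a locally integrable vector field on $\mathbb R^3$ by
$$
k(z)=\frac{z}{\pi|z|^3}\quad\text{if } z_1>0>z_2,\qquad k(z)=0\quad\text{otherwise.}
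$$

**Lemma.**

(a) *$\operatorname{div}k=\delta_0$.*

(b) *If a compactly supported distribution $f$ is supported in $\{y_1\ge c\}$, or in $\{y_2\le0\}$, then so is $k_i*f$.*

(c) *For bounded open $V$, the map $f\mapsto(k_i*f)|_V$ is compact on $L^2(V)$, where $f$ is extended by zero.*

*Proof.* (a) The quarter $S=\{\omega\in S^2:\omega_1>0>\omega_2\}$ of the unit sphere has area $\pi$. For a test function $\varphi$, polar coordinates give
$$
-\int k\cdot\nabla\varphi=-\frac1\pi\int_S\int_0^\infty\frac{d}{ds}\varphi(s\omega)\,ds\,d\omega=\varphi(0).
$$

(b) This follows from $\operatorname{supp}(k_i*f)\subset\operatorname{supp}k+\operatorname{supp}f$.

(c) By Young's inequality, convolution with $g$ has norm at most $\|g\|_{L^1(V-V)}$ on $L^2(V)$. Polynomials are dense in $L^1(V-V)$, and a polynomial $g$ gives an operator of finite rank. ∎

### Step 1. Fold the boundary

Let $Q=\{y_1>0,\ y_2>0\}$, and write $t^\pm=\max(\pm t,0)$. The map
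$$
\sigma(x)=(x_1^+-x_3,\ x_1^--x_3,\ x_2)
$$
is bi-Lipschitz on $\mathbb R^3$, with inverse $y\mapsto(y_1-y_2,\ y_3,\ -\min(y_1,y_2))$. It maps $\{x_3<0\}$ onto $Q$, and $\{x_3=0,\ x_1<0\}$ onto the face $\{y_1=0<y_2\}$.

In the first two cases of (1), replace $\phi$ by $\phi+e_1$ and $\phi-e_1$, respectively. Add one interior chart, with $U=\Omega$ and $\phi$ a translation into $\{x_3<0\}$. Put $\Phi=\sigma\circ\phi$.

Now $\overline\Omega$ is covered by finitely many bi-Lipschitz charts $\Phi:U\to V$, with $V$ bounded and open, all of the same form:
$$
\begin{aligned}
\Phi(U\cap\Omega)&=V\cap Q,\\
\Phi(U\cap\Gamma_\tau)&=V\cap\{y_1=0<y_2\},\\
\Phi(U\cap\Gamma_\nu)&=V\cap\{y_2=0<y_1\}.
\end{aligned}
$$

### Step 2. Localize

Since $\int E\cdot H_n\to\int E\cdot H$, we may subtract $E$ and assume $E_n\rightharpoonup0$. We must then show $\int E_n\cdot H_n\to0$.

After changing $E_n$ and $H_n$ by at most $1/n$ in $X$ and $Y$, we may assume that they are smooth, with supports missing $\overline{\Gamma_\tau}$ and $\overline{\Gamma_\nu}$, respectively.

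Choose smooth functions $\chi_m$, compactly supported in the charts, with $\sum\chi_m^2=1$ on $\overline\Omega$. Multiplication by $\chi_m$ is bounded on $X$ and $Y$, and $E_n\cdot H_n=\sum_m\chi_mE_n\cdot\chi_mH_n$. So we may also assume that all $E_n$ and $H_n$ have compact support in one chart $U$.

Fix $n$ for now, and write $E,H$ for $E_n,H_n$. By Step 1 we have compact sets
$$
\begin{aligned}
K_E&:=\Phi(\overline\Omega\cap\operatorname{supp}E)\subset V\cap\{y_1\ge c,\ y_2\ge0\},\\
K_H&:=\Phi(\overline\Omega\cap\operatorname{supp}H)\subset V\cap\{y_1\ge0,\ y_2\ge c\}
\end{aligned}\tag{2}
$$
for some $c>0$. This $c$ depends on $n$, but it enters no estimate.

### Step 3. Convolve

Let $\Psi=\Phi^{-1}$. On $V\cap Q$ define the pull-backs of $E$ and of its curl:
$$
F_j=\sum_a(E^a\circ\Psi)\,\partial_j\Psi^a,\qquad
J_{ij}=\sum_{a,b}\big((\partial_bE^a-\partial_aE^b)\circ\Psi\big)\,\partial_i\Psi^b\,\partial_j\Psi^a ,
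$$
where superscripts denote components. Extend both by zero to $\mathbb R^3$. They are bounded and supported in $K_E$. In the sense of distributions,
$$
\partial_iF_j-\partial_jF_i=J_{ij}\qquad\text{in }\{y_2>0\}. \tag{3}
$$
Indeed, on $V\cap Q$ this follows from the identity
$$\partial_i(f\,\partial_jg)-\partial_j(f\,\partial_ig)=\partial_if\,\partial_jg-\partial_jf\,\partial_ig,$$
which extends from smooth to Lipschitz $f,g$ by mollification. On $\mathbb R^3\setminus K_E$, both sides of (3) vanish. By (2), these two open sets cover $\{y_2>0\}$.

Set
$$
v=\sum_ik_i*F_i,\qquad G_j=\sum_ik_i*J_{ij}.
$$
By Lemma (a),
$$
F_j=\sum_ik_i*\partial_iF_j=\partial_jv+G_j+\sum_ik_i*(\partial_iF_j-\partial_jF_i-J_{ij}).
$$
Now use both halves of Lemma (b). By (3), the last sum is supported in $\{y_2\le0\}$. By (2), $v$ is supported in $\{y_1\ge c\}$. Thus
$$
\boxed{\,F=\nabla v+G\ \text{ in }\{y_2>0\},\qquad v=0\ \text{ in }\{y_1<c\}.\,} \tag{4}
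$$
The functions $v$ and $G$ are bounded, because $k\in L^1+L^\infty$. Hence $v$ is Lipschitz on $\{y_2>0\}$ by (4).

### Step 4. Integrate by parts

On $U\cap\Omega$ put $u=v\circ\Phi$ and $r=(D\Phi)^{\mathsf T}(G\circ\Phi)$. Bi-Lipschitz maps distort measure by a bounded factor, so the chain rule holds almost everywhere. Since $F=(D\Psi)^{\mathsf T}(E\circ\Psi)$, formula (4) becomes
$$E=\nabla u+r .$$

The Lipschitz field $uH$ vanishes outside $\Psi(K_H\cap\{y_1\ge c\})$. By (2), this is a compact subset of $U\cap\Omega$. Therefore $\int_{U\cap\Omega}\operatorname{div}(uH)=0$, and
$$
\Big|\int_\Omega E\cdot H\Big|=\Big|\int_{U\cap\Omega}(r\cdot H-u\operatorname{div}H)\Big|
\le C\big(\|v\|_{L^2(V)}+\|G\|_{L^2(V)}\big)\|H\|_Y , \tag{5}
$$
where $C$ depends only on the chart.

Finally let $n\to\infty$. The formulas for $F$ and $J$ define bounded linear maps from $X$ to $L^2(V)$, independent of $n$. Since $E_n\rightharpoonup0$, the corresponding $F$ and $J$ tend weakly to zero. By Lemma (c), $v$ and $G$ tend to zero in the norm of $L^2(V)$. As $(H_n)$ is bounded in $Y$, (5) gives $\int_\Omega E_n\cdot H_n\to0$. ∎

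## 4. Proof of Theorem B

Let $P$ be the orthogonal projection onto the closed subspace $N(A_1)$. Then $A_1P=0$. Also $A_0^*(1-P)=0$, because $N(A_1)^\perp\subset R(A_0)^\perp=N(A_0^*)$. Hence
$$1-P:D(A_1)\to W\qquad\text{and}\qquad P:D(A_0^*)\to W$$
are well defined and bounded. The compact embedding gives $(1-P)x_n\to(1-P)x$ and $Py_n\to Py$ in $\mathcal H_1$. Therefore
$$
\langle x_n,y_n\rangle=\langle(1-P)x_n,y_n\rangle+\langle x_n,Py_n\rangle
\to\langle(1-P)x,y\rangle+\langle x,Py\rangle=\langle x,y\rangle. \tag{6}
$$
This proves the theorem. ∎

## 5. Consequences and variants

The proofs of Theorems A and B are complete. This section shows that the companion results follow just as quickly.

**Weck's selection theorem** [1, Theorem 4.7]. *Let $\varepsilon\in L^\infty(\Omega)^{3\times3}$ satisfy $\varepsilon\xi\cdot\xi\ge\alpha|\xi|^2$ with $\alpha>0$. Then $\{E\in X:\varepsilon E\in Y\}$ embeds compactly into $L^2(\Omega)^3$.*

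*Proof.* If $E_n\rightharpoonup0$ in this Hilbert space, Theorem A gives $\alpha\|E_n\|_{L^2}^2\le\int E_n\cdot\varepsilon E_n\to0$. ∎

**The local lemma** [9, Corollary 3.2 and Remark 3.3]. *Let $O\subset\mathbb R^3$ be any open set. If $E_n\rightharpoonup E$ in $H(\operatorname{curl},O)$ and $H_n\rightharpoonup H$ in $H(\operatorname{div},O)$, then $E_n\cdot H_n\to E\cdot H$ as distributions.*

*Proof.* Take $\varphi,\eta\in C_c^\infty(O)$ with $\eta=1$ on $\operatorname{supp}\varphi$. On a large ball, $\varphi E_n\in X$ and $\eta H_n\in Y$ by mollification. Apply Theorem A there. ∎

**The distributional form of Theorem B** ([14, Theorem 2.4], [9, Theorem 4.14]). *Instead of the compact embedding, assume that $R(A_0)$ and $R(A_1)$ are closed and that $Z=N(A_1)\cap N(A_0^*)$ is finite-dimensional. Let $x_n\rightharpoonup x$ and $y_n\rightharpoonup y$ in $\mathcal H_1$. Suppose that the sequences of functionals $\langle A_1^*\,\cdot\,,x_n\rangle$ and $\langle A_0\,\cdot\,,y_n\rangle$ are relatively compact in $D(A_1^*)'$ and $D(A_0)'$. Then $\langle x_n,y_n\rangle\to\langle x,y\rangle$.*

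*Proof* (a condensed form of Waurick's). The functionals converge pointwise, hence in norm. By the open mapping theorem, the image of the unit ball of $D(A_0)$ contains a ball about $0$ in $R(A_0)$. So the projection of $y_n-y$ onto $R(A_0)$ tends to zero in norm. Since $N(A_1)=R(A_0)\oplus Z$, we get $Py_n\to Py$.

By the closed range theorem, $R(A_1^*)=N(A_1)^\perp$. The same argument applied to $A_1^*$ therefore gives $(1-P)x_n\to(1-P)x$. Now use (6). ∎

Section 3 uses no orthogonality, so it also works for other exponents. The case $p=2$ of the next statement is the Euclidean lemma for differential forms in [9, Section 5.2].

**All dimensions, degrees and exponents.** *Let $(\Omega,\Gamma_\tau)$ be a weak Lipschitz pair in $\mathbb R^N$, $N\ge2$, defined with $x_N$ in place of $x_3$. Let $0\le q\le N$, $1<p<\infty$ and $1/p+1/p'=1$. Define $X$ and $Y$ as before, using $q$-forms and the norms $\|E\|_p+\|dE\|_p$ and $\|H\|_{p'}+\|d^*H\|_{p'}$, where $d^*$ is the formal adjoint of $d$. Then Theorem A holds.*

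*Proof.* Take $k(z)=4z/(|S^{N-1}|\,|z|^N)$ on $\{z_1>0>z_2\}$, and
$$\sigma(x)=(x_1^+-x_N,\ x_1^--x_N,\ x_2,\dots,x_{N-1}).$$
The Lemma, now in $L^p$, and Steps 1 and 2 are unchanged.

Bi-Lipschitz pull-back commutes with $d$ on forms $\omega$ with $\omega,d\omega\in L^1_{\rm loc}$. For smooth $\omega$ this follows by mollifying the map, and then in general by mollifying $\omega$. So the zero extensions of $F=\Psi^*E$ and $J=\Psi^*dE$ from $V\cap Q$ satisfy $dF=J$ in $\{y_2>0\}$, as in (3).

Let $\iota_i$ be contraction with $e_i$, and put $T\omega=\sum_ik_i*\iota_i\omega$. The identity $d\iota_i+\iota_id=\partial_i$ and Lemma (a) give $F=dTF+TdF$. By Lemma (b), formula (4) holds with $v=TF$, $G=TJ$ and $d$ in place of $\nabla$.

Thus $E=du+r$ with $u=\Phi^*v$ and $r=\Phi^*G$. The supports of $u$ and $H$ again meet in a compact subset of $U\cap\Omega$, so $\int du\cdot H=\int u\cdot d^*H$. Hölder's inequality gives (5) with $L^p(V)$ norms, and Lemma (c) concludes the proof as before. ∎
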